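\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\title{A short proof of the multiplicity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Herzog--Huneke--Srinivasan upper bound for the multiplicity of a graded module, including the case of equality, over any field and with no Cohen--Macaulay hypothesis. The substitution $x\mapsto x+ty$ and one long exact sequence of $\Tor$ turn the inequality in codimension $c$ into the same inequality in codimension $c-1$. Goff's theorem on three-dimensional simplicial complexes is a special case. We also obtain the lower bound, and Goff's results on complexes with many vertices.
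\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and let $S=k[x_1,\dots,x_n]$ have the standard grading. Let $N\ne0$ be a finitely generated graded $S$-module with multiplicity $e(N)$ and minimal free resolution $(F,\partial)$, where $F_i=\bigoplus_jS(-j)^{\beta_{i,j}(N)}$. Write $\beta_0(N)$ for the rank of $F_0$. If $F_i\neq0$, let $m_i$ and $M_i$ be the least and greatest degrees of its basis elements. The resolution is \emph{pure} if $m_i=M_i$ for all such $i$.

\begin{theorem}\label{upper}
If $N$ is generated in degree $0$ and has codimension $c$, then
\[
c!\,e(N)\le\beta_0(N)\,M_1\cdots M_c .
\]
Equality holds if and only if $N$ is Cohen--Macaulay with a pure resolution.
\end{theorem}

Let $\Gamma$ be a $(d-1)$-dimensional simplicial complex on $n$ vertices. Its Stanley--Reisner ring $k[\Gamma]=S/I_\Gamma$ has codimension $n-d$, and its multiplicity is the number $f_{d-1}$ of $(d-1)$-dimensional faces. Taking $N=k[\Gamma]$ therefore gives the following.

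\begin{corollary}\label{complex}
Every such complex satisfies $f_{d-1}\le M_1\cdots M_{n-d}/(n-d)!$, with equality if and only if $k[\Gamma]$ is Cohen--Macaulay with a pure resolution.
\end{corollary}

The main theorem of Goff \cite[Theorem 3.1]{G} is the case $d=4$.

\subsection*{Previous results}
Huneke and Miller \cite{HM} computed the multiplicity of a Cohen--Macaulay algebra with a pure resolution. This led Herzog, Huneke and Srinivasan \cite{HS} to conjecture the inequality for $N=S/I$. Novik and Swartz \cite{NS} proved it for several classes of complexes, including those of dimension at most two. Goff \cite{G} treated dimension three, by a long analysis of the homology of induced subcomplexes, and also certain homology manifolds with many vertices.

The best known results come from Boij--S\"oderberg theory. Theorem~\ref{upper} is due to Eisenbud and Schreyer \cite{ES} for Cohen--Macaulay modules and to Boij and S\"oderberg \cite{BS2} in general. Their proof first shows, as conjectured in \cite{BS1}, that Betti tables are positive combinations of pure tables. For this one classifies the boundary facets of the fan of pure tables, constructs supernatural vector bundles, and proves the positivity of certain truncated pairings between Betti tables and cohomology tables. A limiting argument handles modules that are not Cohen--Macaulay. The theory was streamlined in \cite{ES2} and \cite{EE}, but every earlier proof of Theorem~\ref{upper} that I know passes through this decomposition.

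\subsection*{What is new}
The contribution of this paper is the proof, which is complete in Sections~\ref{facts}--\ref{proof}. From $N$ we construct a module $N'$ of codimension $c-1$ with the same $M_1,\dots,M_{c-1}$ and with
\[
e(N')=c\,e(N),\qquad \beta_0(N')=M_c\,\beta_0(N).
\]
After $c$ steps, the theorem says that the rank of a module is at most its number of generators. The proof uses only textbook facts about free resolutions. It needs no decomposition of Betti tables, convex geometry, vector bundles or spectral sequences. It does not reprove the decomposition theorem itself.

The last two sections are supplements. Section~\ref{low} derives the lower bound from the same construction. Section~\ref{many} recovers Goff's results on complexes with many vertices, without his restrictions on dimension and orientability.

\subsection*{Origin of the ideas}
In geometric terms, $N'$ is a direct image along a projective line, written out on the two standard charts. Eisenbud and Schreyer \cite[\S5]{ES}, following a method that goes back to Kempf, construct pure resolutions by taking direct images of Koszul complexes along projective spaces. The pairing of Eisenbud and Erman \cite[\S2]{EE} takes a direct image of an arbitrary free complex and produces a complex over a polynomial ring in one variable; their formula for its Betti numbers is analogous to \eqref{betti} below. Here we use one projective line at a time and double the variables. The result is then again the resolution of a module, so induction applies.

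\section{Standard facts}\label{facts}

Let $N$ have codimension $c$. We use three facts; see \cite{BH} for the first two.

\begin{enumerate}
\item[(a)] The polynomial $K_N(z)=\sum_{i,j}(-1)^i\beta_{i,j}(N)z^j$, which is $(1-z)^n$ times the Hilbert series, equals $(1-z)^ch(z)$ for a polynomial $h$ with $h(1)=e(N)>0$.
\item[(b)] The length of $F$ is at least $c$, with equality if and only if $N$ is Cohen--Macaulay.
\item[(c)] We have $m_i<m_{i+1}$ whenever $F_{i+1}\ne0$, and $M_0<M_1<\dots<M_c$.
\end{enumerate}

Here is the usual proof of (c). Put $\mathfrak m=(x_1,\dots,x_n)$. Each basis element of $F_{i+1}$ has a nonzero image in $\mathfrak mF_i$, so $m_{i+1}>m_i$. Suppose that $i<c$ and $M_{i+1}\le M_i$. Let $\varphi\colon F_i\to S$ be the coordinate function of a basis element of degree $M_i$. The nonzero entries of $\partial_{i+1}$ have positive degree, so $\varphi\partial_{i+1}=0$. Since $\Ext^i_S(N,S)=0$ for $i<c$, the map $\varphi$ factors through $\partial_i$, where $\partial_0=0$. Its image then lies in $\mathfrak m$, although it contains $1$. This is a contradiction.

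\section{Lowering the codimension}

Write $a_+=\max(a,0)$, and let $R=k[x_1,\dots,x_n,y_1,\dots,y_n]$ have the standard grading.

\begin{lemma}\label{key}
Let $N$ be generated in degree $0$ and have codimension $c\ge1$. For every integer $m\ge1$ there is a finitely generated graded $R$-module $N'$ such that
\begin{equation}\label{betti}
\beta_{i,j}(N')=(m-j)_+\,\beta_{i,j}(N)+(j-m)_+\,\beta_{i+1,j}(N)
\end{equation}
for all $i\geq 0$ and all $j$. It has codimension $c-1$ and multiplicity $c\,e(N)$.
\end{lemma}

\begin{proof}
Fix homogeneous bases of the $F_i$, so that the differentials are matrices $\partial(x)$. Let $t$ be a variable of degree $0$. Let $C$ be the complex of free $R[t,t^{-1}]$-modules with the same bases and with matrices $\partial(x+ty)$. Over $R$, it has the basis $\{t^ag\}$, where $a\in\mathbb Z$ and $g$ runs over the basis of $F$. Put
\[
A=\operatorname{span}_R\{t^ag: a\ge0\},\qquad
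B=\operatorname{span}_R\{t^ag: a<m-\deg g\}.
\]
Both are subcomplexes of $C$. Indeed, $A$ is free over $R[t]$ on the elements $g$, with matrices $\partial(x+ty)$. Likewise $B$ is free over $R[t^{-1}]$ on the elements $t^{m-1-\deg g}g$. In this basis the matrices are $\partial(t^{-1}x+y)$, because $f(x+ty)=t^{\deg f}f(t^{-1}x+y)$ for every form $f$.

Thus $A$, $B$ and $C$ arise from $F$ by base change to the rings
\[
R[t]=k[x+ty][y,t],\quad R[t^{-1}]=k[t^{-1}x+y][x,t^{-1}],\quad R[t^{\pm1}]=k[x+ty][y,t^{\pm1}].
\]
Each ring is free over the displayed copy of $S$, so the three complexes are exact in positive homological degrees. They are therefore graded free resolutions over $R$, of infinite rank, and their differentials vanish modulo $(x,y)$.

Let $\sigma\colon A\oplus B\to C$ be the sum map. It is onto in homological degree $0$, since $F_0$ is generated in degree $0$ and $m\geq1$. Define $N'$ by the exact sequence
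\[
0\longrightarrow N'\longrightarrow H_0(A)\oplus H_0(B)\longrightarrow H_0(C)\longrightarrow0 .
\]
The map induced by the surjection on $\Tor_i^R(-,k)$ is $\bar\sigma_i=\sigma_i\otimes_Rk$. Hence the long exact sequence of $\Tor$ gives
\[
0\longrightarrow\coker\bar\sigma_{i+1}\longrightarrow\Tor_i^R(N',k)\longrightarrow\ker\bar\sigma_i\longrightarrow0 .
\]
In degree $j$, the map $\bar\sigma_i$ is the direct sum of $\beta_{i,j}(N)$ copies of the sum map
\[
\operatorname{span}_k\{t^a:a\ge0\}\oplus\operatorname{span}_k\{t^a:a<m-j\}\longrightarrow k[t,t^{-1}].
\]
The exponents $0\le a<m-j$ occur twice on the left, and the exponents $m-j\le a<0$ are missed. So the kernel has dimension $(m-j)_+$ and the cokernel has dimension $(j-m)_+$. This proves \eqref{betti}. In particular $N'\otimes_Rk$ is finite-dimensional. As $N'$ lives in nonnegative degrees, it is finitely generated by the graded Nakayama lemma.

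Finally, $(m-j)_+-(j-m)_+=m-j$ and $(j-m)_+\beta_{0,j}(N)=0$, so \eqref{betti} gives
\[
K_{N'}(z)=\sum_{i,j}(-1)^i(m-j)\beta_{i,j}(N)z^j=\Big(m-z\frac{d}{dz}\Big)K_N(z).
\]
Substituting $K_N=(1-z)^ch$, we find
\[
K_{N'}=(1-z)^{c-1}\Big(czh+(1-z)\Big(mh-z\frac{dh}{dz}\Big)\Big).
\]
The second factor has the value $c\,e(N)\neq0$ at $z=1$. By (a), $N'$ has codimension $c-1$ and multiplicity $c\,e(N)$.
\end{proof}

For example, if $N=k[x_1,x_2]/(x_1,x_2)$ and $m=2$, then $N'$ is the cokernel of $\left(\begin{smallmatrix}x_1&x_2\\y_1&y_2\end{smallmatrix}\right)$, which has codimension $1$ and multiplicity $2$.

\section{Proof of Theorem~\ref{upper}}\label{proof}

We use induction on $c$, for all polynomial rings at once. If $c=0$, then $e(N)$ is the rank of $N$, so $e(N)\le\beta_0(N)$. Equality means that the kernel of $F_0\to N$ has rank zero. This kernel is torsion-free, so equality holds exactly when $N$ is free.

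Let $c\ge1$. Apply Lemma~\ref{key} with $m=M_c$, and let $F'$ be the minimal free resolution of $N'$. For $i<c$ we have $M_i<m$ and $M_{i+1}\le m$ by (c). So \eqref{betti} reads
\[
\beta_{i,j}(N')=(m-j)\,\beta_{i,j}(N)\qquad(i<c),
\]
and $m-j>0$ whenever $\beta_{i,j}(N)\ne0$. Thus, for $i<c$, exactly the same degrees occur in the bases of $F_i'$ and $F_i$. In particular $N'$ is generated in degree $0$, and $\beta_0(N')=M_c\,\beta_0(N)$. By induction,
\[
c!\,e(N)=(c-1)!\,e(N')\le\beta_0(N')\,M_1\cdots M_{c-1}=\beta_0(N)\,M_1\cdots M_c .
\]

Also by induction, equality holds if and only if each of $F_0,\dots,F_{c-1}$ is generated in a single degree and $F_c'=0$. By \eqref{betti}, $F'_c=0$ if and only if
\begin{itemize}
\item $F_c$ has no basis element of degree less than $m$, and
\item $F_{c+1}$ has no basis element of degree greater than $m$.
\end{itemize}
The first condition says that $F_c$ is generated in the single degree $m$. When it holds, every basis element of $F_{c+1}$ has degree greater than $m$ by (c), so the second condition says that $F_{c+1}=0$. Hence equality holds if and only if $F$ is pure of length $c$. By (b), this completes the proof of Theorem~\ref{upper} and Corollary~\ref{complex}. \qed

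\section{The lower bound}\label{low}

The same lemma proves the other half of the multiplicity conjecture, first established in \cite{ES}.

\begin{theorem}\label{lower}
If $N$ is Cohen--Macaulay of codimension $c$ and generated in degree $0$, then $c!\,e(N)\ge\beta_0(N)\,m_1\cdots m_c$. Equality holds if and only if the resolution is pure.
\end{theorem}

\begin{proof}
Extending the field, we may assume that $k$ is infinite. If $c=0$, then $N$ is free and the claim is clear. Let $c\ge1$, and apply Lemma~\ref{key} with $m=m_c$. By \eqref{betti}, $\beta_{c,j}(N')=0$ for all $j$, so $N'$ is Cohen--Macaulay. Factor out a maximal $N'$-regular sequence of linear forms. This gives a module $P$ of length $c\,e(N)$ over a polynomial ring in $c-1$ variables, with the same Betti numbers as $N'$.

Let $L\subseteq P$ be the submodule generated by $P_0$. It has finite length, so it is Cohen--Macaulay of codimension $c-1$. By \eqref{betti}, the other minimal generators of $P$ have degree greater than $m$. So $P/L$ and all its $\Tor$ modules with $k$ vanish in degrees at most $m$, and
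\[
\beta_{i,j}(L)=\beta_{i,j}(P)=(m-j)\,\beta_{i,j}(N)\qquad(j\le m).
\]
By (c), $L$ has minimal shifts $m_1,\dots,m_{c-1}$, and $\beta_0(L)=m_c\,\beta_0(N)$. By induction,
\[
c!\,e(N)=(c-1)!\,e(P)\ge(c-1)!\,e(L)\ge\beta_0(N)\,m_1\cdots m_c .
\]

If equality holds, then $P=L$ has a pure resolution, so $\beta_{i,j}(N')=0$ for $i<c$ and $j\ne m_i$. Taking $i=c-1$ and $j>m$ in \eqref{betti} gives $M_c=m$. Then $M_i<m$ for $i<c$, and \eqref{betti} gives $M_i=m_i$. The converse follows from Theorem~\ref{upper}.
\end{proof}

\section{Complexes with many vertices}\label{many}

Corollary~\ref{complex} gives the upper bound for all homology manifolds. Goff also studied when the bounds are attained for large $n$, and we now recover those statements. We use standard facts about Stanley--Reisner rings from \cite[Chapter 5]{BH}.

Let $\Gamma$ have dimension $d-1\geq0$ and $n>d$ vertices, and put $c=n-d$. Let $h_0,\dots,h_d$ be the coefficients of the polynomial $h$ in (a) for $k[\Gamma]$; their sum is $f_{d-1}$. Call $\Gamma$ \emph{$s$-neighborly} if every set of $s$ vertices is a face. The constants in $O(\cdot)$ depend only on $d$.

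\begin{proposition}\label{large}
Suppose that $k[\Gamma]$ is Cohen--Macaulay with a pure resolution. Let $s\in\{1,\dots,d\}$ be maximal such that $\Gamma$ is $s$-neighborly. Then
\[
0\le f_{d-1}-\binom{c+s}{s}=O(n^{s-1}),\qquad h_s=\frac{n^s}{s!}+O(n^{s-1}),
\]
and $h_i=O(n^{s-1})$ for $i\ne s$.
\end{proposition}

By Theorem~\ref{lower}, this applies to every Cohen--Macaulay complex that attains the lower bound. It therefore implies \cite[Theorem 5.1]{G}.

\begin{proof}
Put $r=s+1=M_1$. Hochster's formula gives $M_c\le n$, so the set $T=\{r,\dots,n\}\setminus\{M_1,\dots,M_c\}$ has $d-s$ elements. We claim that they are all $n-O(1)$. Assume that $T\ne\emptyset$, and let $q=\min T$.

By (a), $\sum_{i,j}(-1)^i\beta_{i,j}\,w(j)=0$ for every polynomial $w$ of degree less than $c$. Taking $w(j)=\prod_{i=2}^c(M_i-j)$ gives the Herzog--K\"uhl formula $\beta_{1,r}=\prod_{i=2}^cM_i/(M_i-r)$. Since $\prod_{u=r+1}^nu/(u-r)=\binom nr$, the proportion of $r$-sets that are nonfaces is
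\[
p=\beta_{1,r}\Big/\binom nr=\prod_{u\in T}\Big(1-\frac ru\Big)\ge\Big(1-\frac rq\Big)^d .
\]

By averaging, some $s$-set lies in $b\ge p(n-s)>0$ nonfaces of size $r$. Their monomials generate an ideal $J\subseteq I_\Gamma$, which is a monomial of degree $s$ times an ideal generated by $b$ variables. The Koszul complex shows that $\Tor^S_{b-1}(J,k)_{b+s}\ne0$. This space injects into $\Tor^S_{b-1}(I_\Gamma,k)_{b+s}$, because $\Tor^S_b(I_\Gamma/J,k)$ lives in degrees at least $b+r$. Hence $\beta_{b,b+s}(k[\Gamma])\neq0$, so $b\le c$ and $M_b=b+s$. By (c), $M_1,\dots,M_b$ are the consecutive integers $s+1,\dots,s+b$. Therefore
\[
q>b+s\ge pn\ge n(1-r/q)^d .
\]
Since $q\ge r+1$ and $r\le d+1$, this gives $n/q\le(d+2)^d$. Applying Bernoulli's inequality to the same display gives $n-q\le dr\,n/q=O(1)$, which proves the claim.

Theorem~\ref{upper} now yields
\[
f_{d-1}=\frac{n(n-1)\cdots(n-d+1)}{s!\,\prod_{u\in T}u}=\frac{n^s}{s!}+O(n^{s-1}).
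\]
The ideal $I_\Gamma$ vanishes in degrees at most $s$, so $h_i=\binom{c+i-1}{i}$ for $i\le s$. These numbers sum to $\binom{c+s}{s}=n^s/s!+O(n^{s-1})$. The remaining $h_i$ are nonnegative because $k[\Gamma]$ is Cohen--Macaulay, and their sum is $f_{d-1}-\binom{c+s}{s}=O(n^{s-1})$.
\end{proof}

Together with Corollary~\ref{complex}, the next statement contains \cite[Theorems 4.4 and 4.5]{G}. Those theorems assume that $d$ is odd, or that $d\le10$ and $\Gamma$ is orientable.

\begin{corollary}
Let $\Gamma$ be a $(d-1)$-dimensional homology manifold over $k$ with Euler characteristic $\chi$, and let $n$ be sufficiently large in terms of $d$ and $|\chi|$. Then equality holds in Corollary~\ref{complex} if and only if $d$ is even and $\Gamma$ is a $(d/2)$-neighborly homology sphere.
\end{corollary}

\begin{proof}
Klee's Dehn--Sommerville relations \cite{K} state that
\[
h_{d-i}-h_i=(-1)^i\binom di\big(\chi-1-(-1)^{d-1}\big)\qquad(0\le i\le d).
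\]
Suppose that equality holds, so that Proposition~\ref{large} applies. If $d-s\ne s$, then $h_s-h_{d-s}=n^s/s!+O(n^{s-1})$, which contradicts these relations for large $n$. So $d=2s$, and the relation for $i=s$ gives $\chi=0$. By Reisner's criterion, $\tilde H_i(\Gamma;k)=0$ for $i<d-1$. Then $\chi=0$ forces $\tilde H_{d-1}(\Gamma;k)\cong k$, so $\Gamma$ is a homology sphere.

Conversely, let $d$ be even and let $\Gamma$ be a $(d/2)$-neighborly homology sphere. Then $k[\Gamma]$ is Gorenstein with $F_c=S(-n)$, so $\beta_{i,j}=\beta_{c-i,n-j}$. For $0<i<c$, neighborliness and (c) give $m_i\ge i+d/2$, and hence $M_i=n-m_{c-i}\le i+d/2$. So the resolution is pure, and equality holds.
\end{proof}

\end{document}
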